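\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Graphs without Ramanujan Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite connected graph, $T$ its universal cover and $\rho$ the spectral radius of $T$. Hall, Puder and Sawin found, for every $r$, an $r$-covering of $G$ with no new eigenvalue above $\rho$. They asked whether the new eigenvalues can also be kept above $-\rho$, whether they can be kept inside the spectrum of $T$, and whether every non-trivial irreducible representation of a group can play the role of the standard representation of $S_r$.

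We show that all three extensions fail in general. For every even $r$, some Ramanujan graph has no Ramanujan $r$-covering. For every $r\ge2$, some bipartite graph has no $r$-covering with new spectrum inside that of $T$. We also determine the irreducible representations for which the one-sided theorem holds, for compact connected Lie groups and for $S_n$ with $n\ge12$ even.

In the positive direction, every simple graph without even cycles has a two-sided Ramanujan $3$-covering, although two sheets do not suffice in this class. Finally, we prove the conjecture of Hall, Puder and Sawin on graphs with loops.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Ramanujan coverings}

Let $G$ be a finite connected graph, with loops and multiple edges allowed unless we call it simple. Write $T$ for its universal covering tree, $\Spec(T)$ for the spectrum of the adjacency operator on $\ell^2(T)$, and $\rho=\rho(G)$ for the norm of this operator. The graph $G$ is \textbf{Ramanujan} if all its eigenvalues but the largest lie in $[-\rho,\rho]$. An $r$-sheeted covering of $G$ inherits the eigenvalues of $G$, and its remaining eigenvalues are called \textbf{new}.

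\begin{defn}
A covering of $G$ is \textbf{one-sided Ramanujan}, \textbf{Ramanujan} or \textbf{strongly Ramanujan} if its new eigenvalues lie in $(-\infty,\rho]$, in $[-\rho,\rho]$ or in $\Spec(T)$, respectively.
\end{defn}

Bilu and Linial \cite{BL} conjectured that regular graphs have Ramanujan $2$-coverings. Marcus, Spielman and Srivastava \cite{MSS} proved the one-sided statement for all graphs, regular or not. Hall, Puder and Sawin \cite{HPS} extended it to $r$-coverings of loopless graphs for every $r$, and asked about the two stronger properties \cite[Questions 6.2 and 6.3]{HPS}.

Two-sided Ramanujan graphs are now known to exist in every degree \cite{HMY}, and the new spectrum of a random $r$-covering of a fixed graph approaches $\Spec(T)$ as $r\to\infty$ \cite{BC}. On the other hand, the Bilu--Linial conjecture was recently disproved, by Xu for cubic graphs \cite{Xu} and by Beiruty in every degree at least $3$ \cite{Bei}. These counterexamples concern two sheets, and one might hope that more sheets repair the conjecture. For an even number of sheets this is not so.

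\begin{thm}\label{thm:even}
For every $R$ there are simple Ramanujan graphs of arbitrarily large girth which have no Ramanujan $r$-covering for any even $r\le R$.
\end{thm}

These graphs are irregular. With four sheets the failure already occurs among regular graphs.

\begin{thm}\label{thm:cubic}
There is a $3$-regular graph, with loops, which has no Ramanujan $4$-covering.
\end{thm}

The graphs of Theorem \ref{thm:even} contain no even cycle. On this class, three sheets behave differently.

\begin{thm}\label{thm:three}
Every simple connected graph without even cycles has a Ramanujan $3$-covering.
\end{thm}

Theorem \ref{thm:three} is a counterpart of \cite[Corollary 1.3]{HPS}, which treats graphs without odd cycles. There the lower bound comes for free from the symmetry of the spectrum. Here the two ends of the spectrum have to be controlled together.

For the strong property, parity plays no role, and \cite[Question 6.3]{HPS} has a negative answer for every $r\ge2$.

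\begin{thm}\label{thm:strong}
For every $R$ there is a simple bipartite graph which has no strongly Ramanujan $r$-covering for any $2\le r\le R$.
\end{thm}

We stress what is not settled here. We do not know whether every graph has a Ramanujan $r$-covering when $r\ge3$ is odd, nor whether every regular graph has one when $r=3$ or $r\ge5$. Also, our graphs depend on $R$, so they say nothing about a fixed graph as $r\to\infty$.

\subsection{Group labelings and Ramanujan coverings}

Let $\Gamma$ be a finite or compact group and $\pi\colon\Gamma\to U(m)$ a representation. A \textbf{labeling} $\gamma$ assigns an element of $\Gamma$ to each oriented edge, with inverse elements on opposite orientations. The matrix $A_{\gamma,\pi}$ has, in block $(u,v)$, the sum of $\pi(\gamma(e))$ over the edges $e$ from $u$ to $v$. Following \cite{HPS} we call it a \textbf{$(\Gamma,\pi)$-covering}, and apply the three adjectives above to its entire spectrum. The new spectra of $r$-coverings are exactly the spectra of $(S_r,\std)$-coverings, where $\std$ is the standard representation, of dimension $r-1$.

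Say that $(\Gamma,\pi)$ \textbf{guarantees} coverings of a given kind if every finite connected graph has one. The guiding problem of \cite{HPS} is to find the pairs with this property. It is shown there that irreducible complex reflection groups guarantee one-sided Ramanujan coverings of loopless graphs, and \cite[Question 6.1]{HPS} records that no non-trivial irreducible representation was known to fail. Failures of very large dimension can be extracted from later work of Zhao \cite{Zhao}. The next theorem shows that failure is common, and occurs already in dimension $3$.

\begin{thm}\label{thm:pairs}
For every $m\ge1$ and every odd $g\ge3$ there is a simple Ramanujan graph $G$, of girth $g$ and without even cycles, such that the following hold whenever $1\le\dim\pi\le m$.
\begin{enumerate}
\item If every matrix in $\pi(\Gamma)$ has the eigenvalue $1$, then $G$ has no one-sided Ramanujan $(\Gamma,\pi)$-covering.
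\item If every matrix in $\pi(\Gamma)$ has the eigenvalue $1$ or $-1$, then $G$ has no Ramanujan $(\Gamma,\pi)$-covering.
\end{enumerate}
\end{thm}

A real orthogonal matrix of odd size has the eigenvalue $1$ or $-1$. Hence part 2, applied to $(S_r,\std)$ with $r$ even, gives Theorem \ref{thm:even}. For several families of groups there is no other obstruction.

\begin{cor}\label{cor:class}
\begin{enumerate}
\item An irreducible representation of a compact connected Lie group guarantees one-sided Ramanujan coverings if and only if it is non-trivial on the center.
\item For even $n\ge12$, the only irreducible representations of $S_n$ which guarantee one-sided Ramanujan coverings are $\std$ and the sign representation. None guarantees Ramanujan coverings.
\item The defining representation of $O(m)$, of $SO(m)$, or of the group of $m\times m$ signed permutation matrices guarantees Ramanujan coverings if and only if $m$ is even.
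\item If $\Gamma\le S_r$ and $(\Gamma,\std)$ guarantees one-sided Ramanujan coverings, then $\Gamma$ contains an $r$-cycle. In particular, the action of $\mathrm{PSL}_2(\mathbb F_q)$ on the projective line, proposed in \cite[Remark 1.13]{HPS}, fails for every odd $q$.
\end{enumerate}
\end{cor}

Part 2 is a converse to the main theorem of \cite{HPS} for these symmetric groups. The positive halves of the corollary apply to all graphs because of the following result, conjectured in \cite[Questions 6.6 and 6.7]{HPS}. The related conjecture that $d$-matching polynomials of graphs with loops are real rooted was proved by Amini \cite{Ami}.

\begin{thm}\label{thm:loops}
If $\Gamma$ is finite and $\pi(\Gamma)$ is an irreducible complex reflection group, then every connected graph, with or without loops, has a one-sided Ramanujan $(\Gamma,\pi)$-covering.
\end{thm}

\subsection{Overview of the proofs}

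Each counterexample is built from many cycles, joined through a tree. In the universal cover these cycles open into lines whose fluctuations add freely, so they barely reinforce each other. In a representation of bounded dimension they have to reinforce each other.

For Theorem \ref{thm:pairs}, pendant leaves bring every cycle close to the edge of the spectrum. A fixed vector of the label of a cycle then yields an almost extremal eigenfunction. Among many unit vectors in $\C^m$, a good number correlate with one common vector, and this pushes an eigenvalue past $\rho$. For Theorem \ref{thm:strong}, stars create several narrow bands in $\Spec(T)$. Each band imposes an approximate linear equation on the traces of powers of the labels, and matrices of bounded order cannot satisfy all these equations.

For Theorem \ref{thm:three} we pass to the bipartite double cover, where only one end of the spectrum matters. The price is that the two lifts of an edge must receive the same label, so the interlacing step of \cite{MSS} is unavailable. We replace it by a continuous deformation through real rooted polynomials. Three sheets enter because both $z$ and $z^2$ average to zero over the cube roots of unity.

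Section \ref{sec:back} collects the tools. Sections \ref{sec:parity} and \ref{sec:strong} contain the counterexamples, Section \ref{sec:pos} the existence theorems, and Section \ref{sec:app} the proof of Corollary \ref{cor:class}. Section \ref{sec:open} lists open questions.

\section{Background and Preliminary Claims}\label{sec:back}

\subsection{Labelings and cut vertices}

We allow labels which are unitary operators on any Hilbert space, and write $A$ for the resulting operator. After conjugating $A$ by a block diagonal unitary, the labels on a chosen spanning tree become trivial. If the original labels lie in $\pi(\Gamma)$, so do the new ones. We always make this normalization. If the remaining edges are labeled by the generators of a free group in its regular representation, then $A$ is the adjacency operator of $T$.

Let $Q$ be a labeled graph with a root, and suppose that $x-A_Q$ is invertible. Denote by $R_Q(x)$ the block of $(x-A_Q)^{-1}$ at the root. Now join a new vertex $o$ to the roots of disjoint graphs $Q_1,\dots,Q_k$ by trivially labeled edges. The Schur complement of $x-A$ at $o$ is
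\begin{equation}\label{eq:schur}
x-\sum_i R_{Q_i}(x).
\end{equation}
So $x-A$ is invertible exactly when \eqref{eq:schur} is, and then the block of its inverse at $o$ is the inverse of \eqref{eq:schur}. If all the $x-A_{Q_i}$ are positive definite, then $x-A$ is positive definite exactly when \eqref{eq:schur} is. We write $\tau$ for the normalized trace of a matrix.

\subsection{Two bounds on trees}

Both of the following lemmas are standard. For estimates of the second kind see \cite{Voi}.

\begin{lem}\label{lem:tree}
Give each non-root vertex $v$ of a rooted tree a weight $w(v)>0$. Suppose that
\[
\frac1{w(v)}+\sum_{u\text{ child of }v}w(u)\le x
\]
at every vertex, the first term being omitted at the root. Then the adjacency operator has norm at most $x$.
\end{lem}

\begin{proof}
Sum the inequality $2|f(v)f(u)|\le w(u)|f(v)|^2+|f(u)|^2/w(u)$ over all pairs of a vertex $v$ and a child $u$.
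\end{proof}

\begin{lem}\label{lem:free}
Let $U_1,\dots,U_K$ be the generators of a free group in its regular representation. Let $a_i$ be an absolutely convergent linear combination of non-zero powers of $U_i$. Then $\|\sum_i a_i\|\le2\sqrt K\max_i\|a_i\|$.
\end{lem}

\begin{proof}
Let $P_i$ project onto the reduced words starting with the $i$-th generator or its inverse. Since $(1-P_i)a_i(1-P_i)=0$, we have $a_i=P_ia_i+(1-P_i)a_iP_i$. The $P_i$ have orthogonal ranges, so $\|\sum_iP_ib_i\|\le\sqrt K\max_i\|b_i\|$ for any operators $b_i$. Apply this to the first summands and to the adjoints of the second ones.
\end{proof}

\subsection{Expected characteristic polynomials}

A random unitary matrix is called \textbf{rank-one} if the quotient of any two of its distinct values differs from the identity by a matrix of rank one.

\begin{fact}[{\cite[Theorem 4.2]{HPS}}]\label{fact:HPS}
Let $V_1,\dots,V_k$ be products, possibly empty, of rank-one random unitary matrices, with all the factors independent. If $B_1,\dots,B_k$ are Hermitian, then $\E\det(x-\sum_iV_iB_iV_i^*)$ is real rooted.
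\end{fact}

Let $H$ be a loopless graph whose edges carry independent, finitely supported random labels of modulus one, and put $\Phi_H=\E\det(x-A)$.

\begin{cor}\label{cor:scalar}
The polynomial $\Phi_H$ is real rooted, and some labeling in the support has all its eigenvalues at most the largest root of $\Phi_H$. If all roots of $\Phi_H$ are smaller than $x$, then $\Phi_{H'}(x)>0$ for every induced subgraph $H'$.
\end{cor}

\begin{proof}
The contribution of an edge is a fixed matrix conjugated by a diagonal matrix with one random entry, so Fact \ref{fact:HPS} applies. The second assertion is \cite[Corollary 4.5]{HPS}. For a vertex $v$ and real $t$, adding $t$ to the $(v,v)$ entry of $A$ changes the expected polynomial to $\Phi_H-t\Phi_{H-v}$, which is again real rooted. Hence the roots of $\Phi_{H-v}$ interlace those of $\Phi_H$. Delete vertices one at a time to obtain the last assertion.
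\end{proof}

Let $\mu_H$ be the matching polynomial of $H$. Expanding the determinant over permutations gives
\begin{equation}\label{eq:sachs}
\Phi_H=\sum_{\mathcal Z}\ \mu_{H-\mathcal Z}\prod_{Z\in\mathcal Z}\bigl(-2\re z(Z)\bigr).
\end{equation}
Here $\mathcal Z$ runs over families of vertex-disjoint cycles, and $z(Z)$ is the product of the means of the labels along $Z$, in either direction. In particular $\Phi_H=\mu_H$ if every cycle contains an edge of mean zero. We also use the fact that the roots of $\mu_H$ lie in $[-\rho(H),\rho(H)]$ for connected $H$ \cite{HL,MSS}.

\section{Real Eigenvalues and the Proofs of Theorems \ref{thm:pairs} and \ref{thm:cubic}}\label{sec:parity}

\subsection{Proof of Theorem \ref{thm:pairs}}

Put
\[
K=6gm+1,\qquad x=K^3,\qquad M=x^2-2x-3,
\]
so that
\begin{equation}\label{eq:M}
x-\frac Mx=2+\frac3x.
\end{equation}
Take $K$ disjoint cycles of length $g$ and attach $M$ leaves to each of their vertices. Join one vertex of each cycle to a new vertex $o$. The result is $G$.

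\subsubsection*{Step 1: $\rho(G)\le x$}

Root $T$ at a lift of $o$ and let $\eta=K/x$. Give a non-root vertex the weight
\[
w=\begin{cases}
1/x&\text{if it is a leaf,}\\
2/x&\text{if it lies above }o,\\
1/(2\eta)&\text{if it lies above a cycle and its parent lies above }o,\\
1-\eta&\text{if it and its parent lie above a cycle.}
\end{cases}
\]
We check the hypothesis of Lemma \ref{lem:tree}. At a leaf the sum is $x$. Above $o$, including at the root, it is at most $x/2+K/(2\eta)=x$. At a vertex of the third kind it is $2\eta+2(1-\eta)+M/x<x$. At a vertex of the fourth kind it is at most
\[
\frac1{1-\eta}+(1-\eta)+\frac2x+\frac Mx=2+\frac{K^2}{x(x-K)}+\frac{2+M}x\le x,
\]
by \eqref{eq:M} and $x\ge K^2+K$.

\subsubsection*{Step 2: every covering has a large eigenvalue}

After normalization, the $i$-th cycle carries a matrix $U_i\in\pi(\Gamma)$ on one edge, and all other labels are trivial. Suppose that for a set $I$ of more than $3gm$ indices there are unit vectors $\xi_i$ with $U_i\xi_i=\xi_i$. The matrix $\sum_{i\in I}\xi_i\xi_i^*$ has trace $|I|$ and size at most $m$. Hence some unit vector $\xi$ satisfies
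\[
\sum_{i\in I}|\langle\xi,\xi_i\rangle|^2>3g.
\]
Multiplying the $\xi_i$ by phases, we may assume that $\langle\xi,\xi_i\rangle\ge0$.

Let $c_i=x\langle\xi,\xi_i\rangle/(3g)$. Define $f$ to be $\xi$ at $o$, to be $c_i\xi_i$ on the $i$-th cycle and $c_i\xi_i/x$ on its leaves for $i\in I$, and to be zero elsewhere. By \eqref{eq:M},
\begin{align*}
\langle(A-x)f,f\rangle
&=-x+\sum_{i\in I}\Bigl(2c_i\langle\xi,\xi_i\rangle+gc_i^2\Bigl(2+\frac Mx-x\Bigr)\Bigr)\\
&=-x+\frac x{3g}\sum_{i\in I}\langle\xi,\xi_i\rangle^2>0.
\end{align*}
Thus $A$ has an eigenvalue larger than $x\ge\rho$. This proves part 1.

In the situation of part 2, more than $3gm$ of the $U_i$ share the eigenvalue $1$, or more than $3gm$ share the eigenvalue $-1$. The first case was just treated. In the second, note that $-A$ is obtained by negating all labels. Since $g$ is odd, its normalized labels are the matrices $-U_i$. So $-A$ has an eigenvalue larger than $\rho$.

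\subsubsection*{Step 3: $G$ is Ramanujan}

Let $y=1+\sqrt{M+1}$, so that $y-M/y=2$ and $y>x-1$. The tree $T$ contains a line with $M$ leaves at each vertex. This subgraph has norm $y$, so $y\le\rho$. The largest eigenvalue of $G-o$ is also $y$. By Cauchy interlacing, the second eigenvalue of $G$ is at most $\rho$.

It remains to check that $y+A_G$ is positive definite. Eliminating the leaves leaves the matrix $2+A_{C_g}$ on each cycle. Its smallest eigenvalue is $2-2\cos(\pi/g)\ge4/g^2$. The Schur complement at $o$ is therefore at least $y-Kg^2/4$, which is positive. \qed

\subsection{Proof of Theorem \ref{thm:cubic}}

We construct a cubic graph on which no labeling by real orthogonal $3\times3$ matrices is Ramanujan. Put $\zeta=1/\sqrt2$ and $x_0=2\sqrt2=4\zeta$. The argument uses the familiar fact that the binary tree is critical at $x_0$, so that any excess in its resolvent recursion is amplified.

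\subsubsection*{Step 1: a gadget}

Let $Q$ consist of a path $p_0,\dots,p_j$, rooted at $p_0$, with a loop at $p_j$. Join each $p_i$ with $i<j$ to the root of its own complete binary tree of depth $n$. Let $U$ be the label of the loop. For $x>x_0$ and a sign $s=\pm1$, let $R^s$ be the root block of $(x-sA_Q)^{-1}$.

The root resolvent $b$ of a binary tree is given by the recursion $b\mapsto1/(x-2b)$, started at $1/x$. It tends to $\zeta$ as $x\downarrow x_0$ and $n\to\infty$. By \eqref{eq:schur}, in this limit $R^s$ converges, uniformly in $U$, to
\[
\psi^{\circ j}\Bigl(\bigl(x_0-s(U+U^*)\bigr)^{-1}\Bigr),\qquad\text{where}\quad\psi(t)=\frac1{3\zeta-t}.
\]
The spectrum of the inner matrix lies in $[0,1/(x_0-2)]\subset[0,2\zeta)$. The function $\kappa(t)=(t-\zeta)/(2\zeta-t)$ satisfies $\kappa(\psi(t))=\kappa(t)/2$. Consequently, uniformly on this interval,
\[
\psi^{\circ j}(t)=\zeta+\zeta2^{-j}\kappa(t)+O(4^{-j}).
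\]
For an eigenvalue $c\in[-2,2]$ of $U+U^*$, a direct computation gives
\[
\kappa\Bigl(\frac1{x_0-c}\Bigr)+\kappa\Bigl(\frac1{x_0+c}\Bigr)=\frac{2c^2-6}{9-2c^2}.
\]
This is always at least $-2/3$, and it equals $2$ when $c=\pm2$. One of the three eigenvalues of $U+U^*$ is $\pm2$, so the sum over all three is at least $2/3$.

We may therefore fix $j$ and $\delta>0$ such that, for all $x>x_0$ close enough to $x_0$ and all large $n$,
\begin{equation}\label{eq:excess}
\tau(R^+)+\tau(R^-)\ge2(\zeta+\delta)\qquad\text{for every }U\in O(3).
\end{equation}
Fix such $x<3$ and $n$, with $2(x-x_0)\le\delta^2$.

\subsubsection*{Step 2: amplification}

Take a complete binary tree of depth $L>1+6/\delta^2$ and identify each of its leaves with the root of a copy of $Q$. Make the result cubic by adding, at each vertex of smaller degree, new neighbors which carry loops. Call this graph $G$. Then $\rho(G)=x_0$.

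Suppose that a labeling of $G$ is Ramanujan. Then $x-A$ and $x+A$ are positive definite on all induced subgraphs, so we may ignore the added neighbors. By \eqref{eq:excess}, for one sign $s$ the average of $\tau(R^s)$ over the $2^L$ gadgets is a number $t_0\ge\zeta+\delta$. Let $t_k$ be the corresponding average over the branches rooted $k$ levels above the gadgets. By \eqref{eq:schur} and the convexity of $t\mapsto1/t$, for $k<L$ we have
\[
x-2t_k>0\qquad\text{and}\qquad t_{k+1}\ge\frac1{x-2t_k}.
\]
In particular $t_k<2$. If $t_k\ge\zeta+\delta$, it follows that
\[
t_{k+1}-t_k\ge\frac{2(t_k-\zeta)^2-(x-x_0)t_k}{x-2t_k}\ge\frac{\delta^2}3.
\]
Hence $t_{L-1}>2$, a contradiction. \qed

\section{The Spectrum of the Tree and the Proof of Theorem \ref{thm:strong}}\label{sec:strong}

We prove that no finite group at all guarantees strongly Ramanujan coverings. Theorem \ref{thm:strong} is the case $N=R!$ of the following statement.

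\begin{thm}
For every $N\ge1$ there is a simple bipartite graph with the following property. If $\Gamma$ has exponent dividing $N$ and $\dim\pi\ge1$, then no $(\Gamma,\pi)$-covering of the graph is strongly Ramanujan.
\end{thm}

\begin{proof}
Let $x_j=j+2$ for $1\le j\le N$, and let $K$ be large in terms of $N$. Take $K$ cycles of length four, and $N$ stars of which the $j$-th has $x_j^2$ leaves. Join a new vertex $o$ to one vertex of every cycle and to the center of every star. Denote the label of the $i$-th cycle by $U_i$.

Let $x\ge5/2$ differ from all the $x_j$, and put
\[
q(x)=\frac1{\sqrt{x^2-4}},\qquad\epsilon(x)=\Bigl(\frac{x-\sqrt{x^2-4}}2\Bigr)^4,\qquad h(x)=x-\sum_{j=1}^N\frac x{x^2-x_j^2}.
\]
Summing the resolvent of the infinite line over the lifts of the root shows that a $4$-cycle with label $U$ has root resolvent
\[
R(x,U)=q(x)\sum_{k\in\mathbb Z}\epsilon(x)^{|k|}U^k,\qquad\text{and}\qquad\frac1{x+2}\le R(x,U)\le\frac1{x-2}.
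\]
Let $\Sigma(x)=\sum_iR(x,U_i)$. By \eqref{eq:schur},
\begin{equation}\label{eq:crit}
x\in\Spec(A)\iff h(x)\in\Spec\Sigma(x).
\end{equation}

For the universal cover, the $U_i$ are free generators. Lemma \ref{lem:free} gives $\|\Sigma(x)-Kq(x)\|\le4\sqrt K$, and so
\begin{equation}\label{eq:band}
x\in\Spec(T)\ \Longrightarrow\ |h(x)-Kq(x)|\le4\sqrt K.
\end{equation}

Now let the $U_i$ be matrices with $U_i^N=1$. Put $m_k=K^{-1}\sum_i\re\tau(U_i^k)$ and $p(t)=\sum_{k=1}^Nm_kt^k$. The sequence $m_k$ has period $N$, so
\[
\frac{\tau(\Sigma(x))}K-q(x)=\frac{2q(x)\,p(\epsilon(x))}{1-\epsilon(x)^N}=:D_p(x).
\]
The polynomial $p$ belongs to the compact set of real polynomials with $p(0)=0$, degree $N$, leading coefficient $1$ and all coefficients in $[-1,1]$. No such polynomial vanishes at all of the $N$ distinct positive numbers $\epsilon(x_j)$. By compactness there are $c>0$ and $0<\delta<1/2$, depending only on $N$, with the following property: for every such $p$ there is an index $j$ with $|D_p|\ge c$ throughout $[x_j-\delta,x_j]$.

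On this interval, let $\sigma(x)$ be the largest eigenvalue of $\Sigma(x)$ if $D_p$ is positive, and the smallest if $D_p$ is negative. Then $\sigma$ is continuous, and
\[
|\sigma(x)-Kq(x)|\ge cK,\qquad\frac K{N+4}\le\sigma(x)\le2K.
\]
The function $h$ does not depend on $K$, and tends to $+\infty$ as $x\uparrow x_j$. For large $K$ we have $h(x_j-\delta)<K/(N+4)$. Hence $h(x)=\sigma(x)$ for some $x\in(x_j-\delta,x_j)$. By \eqref{eq:crit}, this $x$ is an eigenvalue of the covering. By \eqref{eq:band}, it lies outside $\Spec(T)$ as soon as $cK>4\sqrt K$.
\end{proof}

\section{Existence of Coverings and the Proofs of Theorems \ref{thm:three} and \ref{thm:loops}}\label{sec:pos}

\subsection{Proof of Theorem \ref{thm:three}}

Let $\omega=e^{2\pi i/3}$. A labeling of $G$ by powers of $\omega$ defines a $3$-covering with cyclic permutations. Its new spectrum is the union of the spectra of $A$ and $\overline A$, which coincide. There are finitely many such labelings, so it suffices to fix $x>\rho$ and find one with $\|A\|<x$.

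\subsubsection*{The double cover}

Since $G$ has no even cycle, each of its blocks is an edge or an odd cycle. Choose a root, and let $v_C$ be the vertex of a cycle $C$ nearest to it. Order the cycles by the distance from $v_C$ to the root. Choose one oriented edge $e_C$ in each cycle. The other edges form a spanning tree, and receive the label $1$.

Let $\widetilde G$ be the bipartite double cover, in which a vertex $v$ has lifts $v^0$ and $v^1$. Given numbers $z_C$ in the closed unit disc, label the two lifts of each $e_C$ by random numbers of modulus one with mean $z_C$, all independent. By \eqref{eq:sachs}, the expected characteristic polynomial $\Phi_z$ of $\widetilde G$ depends only on $z=(z_C)$, and it does so continuously. It is monic and real rooted by Corollary \ref{cor:scalar}.

Call $z$ \emph{good} if all roots of $\Phi_z$ are smaller than $x$. We need three observations.
\begin{itemize}
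\item The point $z=0$ is good. Indeed $\Phi_0=\mu_{\widetilde G}$, and the components of $\widetilde G$ are covered by $T$.
\item If a continuous path starts at a good point and $\Phi_z(x)>0$ along it, then it ends at a good point. This is because the roots stay real and cannot pass through $x$.
\item If every $z_C$ is a power of $\omega$, then the labels are deterministic. The roots of $\Phi_z$ are then the eigenvalues of $A$ and of $-A$, so goodness means $\|A\|<x$.
\end{itemize}
We replace the coordinates of $z=0$ by powers of $\omega$, one at a time and in the chosen order, while keeping $z$ good.

\subsubsection*{The dependence on one cycle}

Suppose that we have reached the cycle $C$ at a good point. Let $f(s)$ be the value of $\Phi_z(x)$ when $z_C=s$ and the other coordinates are unchanged. Thus $f(0)>0$. We claim that
\begin{equation}\label{eq:f}
f(s)=f(0)-2a\re s-b\re(s^2)\qquad\text{with }a\in\mathbb R\text{ and }b\ge0.
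\end{equation}

Write $v=v_C$. Let $D$ be the subgraph induced by $v$ and the component of $G-v$ containing $C-v$. Let $O$ be the rest of $G$, together with $v$. Their preimages $\widetilde D$ and $\widetilde O$ meet only in $v^0$ and $v^1$. Since $C$ is odd, it lifts to a single cycle $\widetilde C$. This cycle consists of an arc $\alpha_0$ from $v^0$ to $v^1$ and an arc $\alpha_1$ from $v^1$ to $v^0$, each traversing one lift of $e_C$ forwards.

Every other cycle $C'$ of $D$ comes later in the order, so $z_{C'}=0$. Hence the cycles in non-zero terms of \eqref{eq:sachs} avoid the lifts of these edges $e_{C'}$. If such a cycle contains a lift of $e_C$, then it is either $\widetilde C$, or one of the two arcs closed up by a path in $\widetilde O$. In both cases it passes through $v^0$, so a family contains at most one such cycle.

The families containing $\widetilde C$ contribute $-b\re(s^2)$, where $b=2\Phi_{\widetilde G-\widetilde C}(x)$. This number does not depend on $s$, and it is positive by Corollary \ref{cor:scalar} applied at $s=0$.

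The families containing $\alpha_0$ but not $\alpha_1$ contribute $-\re(as)$, where
\[
a=2\,\mu_{\widetilde D-\alpha_0}(x)\sum_Pz(P)\,\Phi_{\widetilde O-P}(x).
\]
Here $P$ runs over the paths from $v^1$ to $v^0$ in $\widetilde O$, and $z(P)$ is the product of the means along $P$. Applying the deck involution and then reversing direction permutes these paths. It conjugates $z(P)$ and preserves the real number $\Phi_{\widetilde O-P}(x)$. So $a$ is real. The deck involution also shows that $\alpha_1$ contributes the same amount as $\alpha_0$. This proves \eqref{eq:f}.

\subsubsection*{Choosing the label}

By \eqref{eq:f} we have $f(1)=f(0)-2a-b$ and $f(\omega)=f(0)+a+b/2$. Therefore
\[
f(1)+2f(\omega)=3f(0)>0.
\]
Suppose first that $f(1)>0$. The function $f$ is concave on $[0,1]$, so it is positive on this segment, and $z_C=1$ is good.

Otherwise $f(\omega)>0$. Move from $0$ to $i$ along the imaginary axis, where $f(it)=f(0)+bt^2>0$. Then move from $i$ to $\omega$ along the unit circle. For $\pi/2\le\theta\le2\pi/3$ we have $0\le-2\cos\theta\le1$ and $-\cos2\theta\ge1/2$, whence
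\[
f(e^{i\theta})\ge f(0)+\min(0,a)+b/2\ge\min\bigl(f(0),f(\omega)\bigr)>0.
\]
So $z_C=\omega$ is good. \qed

\subsection{Proof of Theorem \ref{thm:loops}}

The following proposition is the statement conjectured in \cite[Question 6.7]{HPS}.

\begin{prop}\label{prop:herm}
Let $V_1,\dots,V_k$ be as in Fact \ref{fact:HPS}, of size $n$, and let $B_1,\dots,B_k$ be arbitrary $n\times n$ complex matrices. Then
\[
\E\det\Bigl(x-\sum_i(V_iB_i+B_i^*V_i^*)\Bigr)
\]
is real rooted.
\end{prop}

\begin{proof}
Let $Y$ be the $n\times kn$ matrix with blocks $V_i+B_i^*$, and let $S=\sum_i(I+B_i^*B_i)$. Then
\[
YY^*-S=\sum_i(V_iB_i+B_i^*V_i^*).
\]
For $\delta>0$ consider the Hermitian matrix
\[
H_\delta=\begin{pmatrix}-S&\delta^{-1}Y\\ \delta^{-1}Y^*&-\delta^{-2}I\end{pmatrix},
\]
with blocks of size $n$ numbered $0,\dots,k$. It is the sum of a fixed Hermitian matrix and the matrices $\widehat V_iF_i\widehat V_i^*$. Here $\widehat V_i=V_i\oplus I$, and $F_i$ has $\delta^{-1}I$ in the blocks $(0,i)$ and $(i,0)$ and zeros elsewhere. By Fact \ref{fact:HPS}, the expected characteristic polynomial of $H_\delta$ is real rooted. On the other hand,
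\[
\delta^{2kn}\det(x-H_\delta)=(1+\delta^2x)^{kn}\det\Bigl(x+S-\frac{YY^*}{1+\delta^2x}\Bigr).
\]
Take expectations and let $\delta\to0$. The right hand side converges locally uniformly to the polynomial in the statement, and Hurwitz's theorem completes the proof.
\end{proof}

For an edge $e$ from $u$ to $v$, let $B_e$ have an identity matrix in block $(u,v)$ and zeros elsewhere. Let $V_e$ be block diagonal, with $\pi(\gamma(e))$ at $u$ and identity matrices elsewhere. Summing over one orientation of each edge, we get
\[
A_{\gamma,\pi}=\sum_e(V_eB_e+B_e^*V_e^*),
\]
whether or not there are loops. Hence $\E\det(x-A_{\gamma,\pi})$ is real rooted whenever the labels are products of independent rank-one random factors. This is \cite[Proposition 4.4]{HPS} without the assumption on loops. As pointed out in \cite[Question 6.7]{HPS}, that proposition is the only step in the proof of \cite[Theorem 1.11]{HPS} which uses the assumption. Theorem \ref{thm:loops} follows. \qed

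\section{On Pairs that Guarantee Ramanujan Coverings}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:class}]
1. Suppose that $\pi$ is trivial on the center. Then its highest weight lies in the root lattice, so zero is a weight of $\pi$. Every element of $\Gamma$ lies in a maximal torus and therefore fixes a non-zero vector. Theorem \ref{thm:pairs} applies.

If $\pi$ is non-trivial on the center, then by Schur's lemma $\pi(\Gamma)$ contains the scalar $k$-th roots of unity for some $k\ge2$. Label the edges by these scalars, using Theorem \ref{thm:loops} for the one-dimensional reflection group they form.

2. We use the main theorem of \cite{APV}. It implies that, for $n\ge11$, every permutation fixes a non-zero vector in the irreducible representation indexed by $\lambda$, unless $\lambda$ is $(1^n)$ or $(n-1,1)$, or $n$ is odd and $\lambda$ is $(2,1^{n-2})$ or $(2,2,1^{n-4})$. For even $n\ge12$, Theorem \ref{thm:pairs} thus excludes all but the sign representation and $\std$. These two guarantee one-sided coverings by Theorem \ref{thm:loops}. Both are real and of odd dimension, so neither guarantees two-sided ones.

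3. For odd $m$ apply part 2 of Theorem \ref{thm:pairs}. For even $m$ we use the skew-symmetric labelings of Greaves, Mohar and O \cite{GMO}. Each of the three groups contains matrices $\pm J$ with $J^2=-I$. Labeling by $\pm J$ gives the same set of eigenvalues as labeling by $\pm i$, and loops contribute zero. With uniform independent signs, the expected characteristic polynomial is the matching polynomial of the loopless part of $G$. By Corollary \ref{cor:scalar}, some choice of signs has no eigenvalue above $\rho$. The matrix is purely imaginary and Hermitian, so its spectrum is symmetric about zero.

4. A permutation with at least two cycles fixes a non-zero vector in $\std$, which gives the first assertion. For odd $q$, the group $\mathrm{PSL}_2(\mathbb F_q)$ is generated by elements of odd order. It therefore acts by even permutations on the projective line, whereas a $(q+1)$-cycle is odd.
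\end{proof}

\section{Open Questions}\label{sec:open}

\begin{ques}
\textbf{An odd number of sheets:} Does every graph have a Ramanujan $r$-covering for every odd $r$? For odd $r$, an $r$-cycle has neither $1$ nor $-1$ as an eigenvalue in $\std$, so Theorem \ref{thm:pairs} does not apply. When $r=3$, the proof of Theorem \ref{thm:three} breaks on general graphs because a term in $|s|^2$, whose sign we cannot control, appears in \eqref{eq:f}.
\end{ques}

\begin{ques}
\textbf{Regular graphs:} Is there an $r$ for which every regular graph has a Ramanujan $r$-covering? The values $r=2$ and $r=4$ are excluded by \cite{Xu} and Theorem \ref{thm:cubic}. The same question can be asked about strongly Ramanujan coverings of biregular graphs.
\end{ques}

\begin{ques}
\textbf{The remaining representations of $S_n$:} For odd $n$, do the representations indexed by $(2,1^{n-2})$ and $(2,2,1^{n-4})$ guarantee one-sided Ramanujan coverings? The exterior powers of the first are irreducible and pairwise non-isomorphic, so it is a test case for the sufficiency of Property $(\mathcal P1)$ of \cite{HPS}.
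\end{ques}

\end{document}
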